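\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Sph}{\mathrm{S}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title{Homogeneous Spaces, Curvature and Cross-Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

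\begin{document}

\begin{abstract}
We give a short proof of two theorems of Martin Herrmann. They provide
infinitely many complex cohomology rings among simply connected homogeneous
spaces of fixed dimension with nonnegative, uniformly bounded sectional
curvature and bounded diameter, and among such spaces with almost nonnegative
curvature operator. We use new examples, in dimensions 13 and 20. In both
families the parameter appears as a cross-ratio of cohomology classes with
vanishing cube, and all curvature properties follow from the formula for
normal homogeneous metrics.
\end{abstract}

\maketitle

\section{Introduction}

Grove \cite{Grove} asked whether a lower bound on the sectional curvature and
an upper bound on the diameter leave only finitely many rational homotopy
types of closed, simply connected $n$--manifolds. The answer is no. Fang and
Rong \cite{FangRong} found counterexamples in dimensions $\geq 22$ with
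two-sided curvature bounds, and Totaro \cite{Totaro} found counterexamples in
dimensions 6, 7 and 9, of which the first and the last are nonnegatively
curved. Dessai \cite{Dessai} constructed nonnegatively curved counterexamples
of cohomogeneity one in dimension 8. Homogeneous counterexamples are due to
Herrmann \cite{Herrmann}, and the purpose of this note is to simplify the
proofs of his two main theorems. The first of them is the following.

\begin{thm}\label{ThmNormal}
Let $n=13$ or $n\geq 15$. There are constants $C,D>0$ and infinitely many
closed, simply connected, normal homogeneous Riemannian $n$--manifolds with
$0\leq\sec\leq C$ and $\diam\leq D$, no two of which have isomorphic complex
cohomology rings.
\end{thm}

The second theorem concerns the curvature operator $\hat R$. Write
$\lambda_{\min}(\hat R_g)$ for its least eigenvalue. A family $(M,g_t)$,
$t\in(0,1]$, is said to have \emph{almost nonnegative curvature operator as
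$t\to0$} if $\lim_{t\to0}\lambda_{\min}(\hat R_{g_t})\diam(M,g_t)^2\geq0$.
Herrmann, Sebastian and Tuschmann \cite{HST} obtained such families by
shrinking the fibres of principal bundles.

\begin{thm}\label{ThmANCO}
Let $n=20$ or $n\geq 22$. There are constants $C,D>0$ and infinitely many
closed, simply connected, homogeneous $n$--manifolds, no two of which have
isomorphic complex cohomology rings, with the following property. Each of them
carries normal homogeneous metrics $g_t$, $t\in(0,1]$, such that
\begin{itemize}
\item $0\leq\sec_{g_t}\leq C$, $\Ric_{g_t}>0$ and $\diam_{g_t}\leq D$ for all
$t$;
\item the family $g_t$ has almost nonnegative curvature operator as $t\to0$.
\end{itemize}
\end{thm}

This contains Theorem 2 of \cite{Herrmann}, which is stated for $n=22$ and
$n\geq24$, with the upper curvature bound only for $t=1$.

Herrmann uses circle bundles over $(\SU(3)/\T^2)^2$ and $\T^2$-bundles over
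$(\CP^2)^5$. For each family he solves a polynomial system to find the classes
of degree two with vanishing cube, lists the possible matrices of a ring
isomorphism, and goes through the resulting six, respectively twelve, cases.
We keep the idea of looking at these classes on torus bundles, but we put a
factor $\CP^2\times\Sph^2$ into the base. Modulo the classes with vanishing
square, the classes with vanishing cube then form a set of at most five points
on a projective line, which contains $0$, $1$, $\infty$ and the parameter $a$.
So the ring determines $a$ up to finitely many choices. This one argument
covers both families, and no isomorphism has to be written down. Classes with
vanishing square were used as an invariant by Totaro \cite{Totaro}, and Dessai
\cite{Dessai} also recovers his parameter only up to finite ambiguity.

On the geometric side we describe the bundles as homogeneous spaces as in
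\cite{Herrmann}, but shrink their fibres in the manner of Cheeger
\cite{Cheeger}, so that all metrics remain normal homogeneous. This replaces
the curvature computation of \cite{Herrmann}. The positivity of the Ricci
curvature and the behaviour of the curvature operator are instances of results
in \cite{Berestovskii} and \cite{HST}. In our situation they take a few lines,
and we prove them directly.

Section \ref{SecCohomology} defines the examples and distinguishes their
cohomology rings. Section \ref{SecMetrics} treats the metrics, and Section
\ref{SecProof} deduces the two theorems. In Section \ref{SecRemarks}, which is
not needed for the proofs, we add a family in dimension 14.

\section{Cohomology rings of the examples}\label{SecCohomology}

Cohomology has complex coefficients unless we say otherwise, and isomorphisms
are those of graded algebras. We use two standard facts about a principal
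bundle $Y\to B$ over a simply connected manifold.
\begin{itemize}
\item If the fibre is a torus and the Euler classes are part of a basis of
$\coh^2(B;\Z)$, then $Y$ is simply connected, by the homotopy sequence.
\item If the fibre is a circle and $e$ is the Euler class, then
$\coh^*(B)/(e)\to\coh^*(Y)$ is injective, and bijective in degree two, by the
Gysin sequence.
\end{itemize}

Let $F=\SU(3)/\T^2$. By Borel \cite{Borel},
\[\coh^*(F;\Z)=\Z[x,y]/(x^2+xy+y^2,\;x^2y+xy^2).\]
Let $F'$ be the circle bundle over $(\CP^2)^3$ with Euler class $z-x-y$, where
$x,y,z$ generate the integral cohomology of the three factors. It is simply
connected, and $\coh^2(F')$ generates the subalgebra
\[\C[x,y]/(x^3,\;y^3,\;(x+y)^3)\subset\coh^*(F').\]
From now on $X$ is either $F$ or $F'$, and $P=\coh^2(X)=\C x\oplus\C y$. We
identify $\PP(P)$ with $\C\cup\{\infty\}$ by
$[\alpha x+\beta y]\mapsto\beta/\alpha$.

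\begin{lem}\label{LemX}
The classes $x^2,y^2\in\coh^4(X)$ are linearly independent. If $0\neq p\in P$,
then $p^2\neq0$, and $p^3=0$ holds exactly for $[p]\in\{0,1,\infty\}$.
\end{lem}

\begin{proof}
There is no quadratic relation for $F'$. For $F$ the quadratic relations are
the multiples of $x^2+xy+y^2$, which is neither a square nor a combination of
$x^2$ and $y^2$. In both cases the cubic relations are spanned by $x^3$, $y^3$
and $x^2y+xy^2$. Hence $x^2y\neq0$ and
$(\alpha x+\beta y)^3=3\alpha\beta(\alpha-\beta)\,x^2y$.
\end{proof}

Let $v$ and $u$ generate $\coh^2(\CP^2;\Z)$ and $\coh^2(\Sph^2;\Z)$. For an
integer $a\geq2$ put $\ell=x+ay$, and let
\[Y_a\longrightarrow X\times\CP^2\times\Sph^2\]
be the circle bundle with Euler class $v-\ell-u$. It is closed and simply
connected. For $X=F$ it has dimension 13. For $X=F'$ it has dimension 20, and
it is the principal $\T^2$-bundle over $(\CP^2)^4\times\Sph^2$ with Euler
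classes $z-x-y$ and $v-\ell-u$.

To distinguish these manifolds we use the following invariant of the
cohomology ring of a manifold $M$. Let $N(M)\subset\coh^2(M)$ be the span of
the classes with vanishing square, and set
\[Z(M)=\{[\omega]\mid\omega\in\coh^2(M)\setminus N(M),\ \omega^3=0\}
\subset\PP\bigl(\coh^2(M)/N(M)\bigr).\]

\begin{lem}\label{LemZ}
We have $\coh^2(Y_a)/N(Y_a)=P$. The set $Z(Y_a)\subset\PP(P)$ contains
$0,1,\infty,a$ and has at most five points. The same holds for
$Y_a\times\Sph^k$, $k\geq2$.
\end{lem}

\begin{proof}
The Euler class identifies $v$ with $\ell+u$, so $v^3=0$ becomes
$\ell^3+3\ell^2u=0$. Thus $\coh^2(Y_a)=P\oplus\C u$, and we may compute
products in the subalgebra
\[\coh^*(X)[u]/(u^2,\;\ell^3+3\ell^2u)\subset\coh^*(Y_a).\]
Let $p\in P$ and $b\in\C$. The square $(p+bu)^2=p^2+2b\,pu$ vanishes only for
$p=0$, so $N(Y_a)=\C u$. The classes $x$, $x+y$, $y$ and $v=\ell+u$ have
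vanishing cube, and they give the points $0,1,\infty,a$.

Now suppose that $p\neq0$ and that $(p+bu)^3=p^3+3b\,p^2u$ vanishes. This
means that
\[p^3=\mu\,\ell^3\qquad\text{and}\qquad b\,p^2=\mu\,\ell^2\]
in $\coh^*(X)$ for some $\mu\in\C$. If $\mu=0$, then
$[p]\in\{0,1,\infty\}$ by Lemma \ref{LemX}. If $\mu\neq0$, then
$p^2\in\C\ell^2$, because $\ell^2\neq0$. Since $x^2$ and $y^2$ are
independent, there is a linear form $f$ on $\coh^4(X)$ that vanishes on
$\ell^2$ but not on all squares. Then $[p]$ is one of the at most two zeros of
the nonzero binary quadratic form $q\mapsto f(q^2)$ on $P$.

A factor $\Sph^k$ with $k\geq3$ does not change the subalgebra generated in
degree two. A factor $\Sph^2$ adds a class $s$ with $s^2=0$, and
$(\omega+cs)^j=0$ implies $\omega^j=0$ for $\omega\in\coh^2(Y_a)$, $c\in\C$.
So $N$ is replaced by $N\oplus\C s$, and neither $\coh^2/N$ nor $Z$ changes.
\end{proof}

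\begin{prop}\label{PropRings}
Fix $X$. Each isomorphism type occurs only finitely often among the rings
$\coh^*(Y_a)$, $a\geq2$. The same is true of the rings
$\coh^*(Y_a\times\Sph^k)$ for fixed $k\geq2$.
\end{prop}

\begin{proof}
Let $\Lambda_a$ be the set of cross-ratios of ordered quadruples of distinct
points of $Z(Y_a)$, where we normalize the cross-ratio of $(0,1,\infty,w)$ to
be $w$. By Lemma \ref{LemZ}, $\Lambda_a$ is finite and contains $a$. An
isomorphism $\coh^*(Y_b)\cong\coh^*(Y_a)$ induces a projective transformation
that maps $Z(Y_b)$ onto $Z(Y_a)$. Therefore $b\in\Lambda_b=\Lambda_a$, which
leaves finitely many $b$. The argument for the products is identical.
\end{proof}

\section{Homogeneous metrics and their curvature}\label{SecMetrics}

\begin{prop}\label{PropMetrics}
Let $G$ be a compact, simply connected Lie group, $K$ a closed, connected
subgroup, and $r\geq1$. There are $C,D>0$ such that every simply connected
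principal $\T^r$-bundle $Y$ over $G/K$ carries normal homogeneous metrics
$g_t$, $t\in(0,1]$, with
\[0\leq\sec_{g_t}\leq C,\qquad\Ric_{g_t}>0,\qquad\diam(Y,g_t)\leq D.\]
If $(G,K)$ is a symmetric pair, then moreover
$\lambda_{\min}(\hat R_{g_t})\to0$ as $t\to0$.
\end{prop}

\begin{proof}
Since $\coh^2(G/K;\Z)\cong\Hom(\pi_1K,\Z)\cong\Hom(K,\Sph^1)$, the bundle is
associated with a homomorphism $K\to\T^r$. So we can write
\[Y=(G\times\T^r)/\{(k,\rho(k))\mid k\in K\}\]
for some homomorphism $\rho\colon K\to\T^r$. As $Y$ is simply connected,
$\rho$ is onto on fundamental groups, and hence is itself onto.

Let $Q$ be the negative of the Killing form of $\lie g$, let $Q_0$ be the
standard metric on $\T^r=\R^r/\Z^r$, and let $g_t$ be the normal homogeneous
metric on $Y$ induced by $Q+t^2Q_0$. For $t\leq1$ its diameter is at most
$D=\diam(G\times\T^r,Q+Q_0)$.

After rescaling $\R^r$ by $t$ we can compute in the Lie algebra
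$\lie g\oplus\R^r$ with the fixed inner product $Q+Q_0$. The isotropy algebra
and the tangent space at the base point become
\[\lie h_t=\{(\kappa,t\rho_*\kappa)\mid\kappa\in\lie k\}
\qquad\text{and}\qquad\lie m_t=\lie h_t^\perp.\]
The curvature formula for normal homogeneous metrics
\cite[Chapter 3]{CheegerEbin} states that
\begin{equation}\label{EqCurv}
\langle R_t(\xi,\eta)\eta,\xi\rangle
=\norm{[\xi,\eta]_{\lie h_t}}^2+\tfrac14\norm{[\xi,\eta]_{\lie m_t}}^2
\qquad\text{for }\xi,\eta\in\lie m_t.
\end{equation}
Hence $0\leq\sec_{g_t}\leq C$, where $C$ is the maximum of
$\norm{[\xi,\eta]}^2$ over all unit vectors $\xi,\eta\in\lie g\oplus\R^r$.

Suppose that $\xi\in\lie m_t$ has $\Ric_{g_t}(\xi,\xi)=0$. Then
$[\xi,\lie m_t]=0$ by \eqref{EqCurv}. As $\ad_\xi$ is skew-symmetric, the
subspace $[\xi,\lie h_t]\subset\lie m_t$ is orthogonal to $\lie m_t$, so it
vanishes as well. Thus $\xi$ is central, that is, $\xi\in\R^r$. Since
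$\xi\perp\lie h_t$ and $\rho_*$ is onto, $\xi=0$. This proves
$\Ric_{g_t}>0$.

Finally, $\lie h_t$ and $\lie m_t$ are also defined for $t=0$, where
\eqref{EqCurv} gives the curvature of the Riemannian product
$G/K\times\T^r$. These subspaces depend continuously on $t\in[0,1]$. In a
continuous family of orthonormal bases of $\lie m_t$ the components of $R_t$
are therefore continuous, since they are obtained from \eqref{EqCurv} by
polarization. So $\lambda_{\min}(\hat R_t)\to\lambda_{\min}(\hat R_0)$. If
$(G,K)$ is a symmetric pair, then $G/K\times\T^r$ is a symmetric space with
\[\langle\hat R_0(\xi\wedge\eta),\xi'\wedge\eta'\rangle
=\langle[\xi,\eta],[\xi',\eta']\rangle.\]
Thus $\hat R_0=\beta^*\beta\geq0$, where
$\beta\colon\Lambda^2\lie m_0\to\lie h_0$ is the bracket. The flat factor
gives a nonzero kernel, so $\lambda_{\min}(\hat R_0)=0$.
\end{proof}

\section{Proof of Theorems \ref{ThmNormal} and \ref{ThmANCO}}\label{SecProof}

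For Theorem \ref{ThmNormal} take $X=F$. The manifolds $Y_a$ and
$Y_a\times\Sph^k$, $k\geq2$, cover the dimensions $13$ and $\geq15$. They are
simply connected circle bundles over $F\times\CP^2\times\Sph^2$ or over its
product with $\Sph^k=\Spin(k+1)/\Spin(k)$. In each dimension the base is a
quotient $G/K$ as in Proposition \ref{PropMetrics} and does not depend on $a$.
That proposition supplies the metrics, with $C$ and $D$ independent of $a$. By
Proposition \ref{PropRings}, an infinite subfamily has pairwise non-isomorphic
cohomology rings.

For Theorem \ref{ThmANCO} take $X=F'$. Now $Y_a$ and $Y_a\times\Sph^k$ cover
the dimensions $20$ and $\geq22$. They are simply connected principal
$\T^2$-bundles over the symmetric spaces $(\CP^2)^4\times\Sph^2$ and
$(\CP^2)^4\times\Sph^2\times\Sph^k$. The same two propositions apply, and in
addition $\lambda_{\min}(\hat R_{g_t})\diam_{g_t}^2\to0$ because the diameters
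are bounded. \qed

\section{Further remarks and questions}\label{SecRemarks}

The simply connected examples of \cite{Herrmann} miss dimension 14.
Cross-ratios fill this gap too, and they lower the dimension in Theorem
\ref{ThmANCO}. We use torus bundles over products of $2$-spheres, which belong
to the class of spaces studied by Wang and Ziller \cite{WangZiller}.

\begin{prop}
The conclusions of Theorems \ref{ThmNormal} and \ref{ThmANCO} hold for $n=14$
and for all $n\geq16$.
\end{prop}

\begin{proof}
Let $(\tau_1,\dots,\tau_6)=(0,1,2,3,4,a)$ with an integer $a\geq5$. Let $W_a$
be the $\T^2$-bundle over $(\Sph^2)^6$ with Euler classes $e_1=\sum u_i$ and
$e_2=\sum\tau_iu_i$, where the $u_i$ are the generators of the factors. It is
simply connected of dimension 14, and Proposition \ref{PropMetrics} applies to
it and to its products with spheres.

By two applications of the Gysin sequence, $V=\coh^2(W_a)$ is the quotient of
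$\bigoplus\C u_i$ by $L=\C e_1\oplus\C e_2$, and the kernel of
$\mathrm{Sym}^2V\to\coh^4(W_a)$ is spanned by the $u_i^2$. A nonzero element
of $L$ has at most one vanishing coefficient, so any four of the $u_i$ form a
basis of $V$. Hence a quadratic form $\sum c_iu_i^2$ with $m$ nonzero
coefficients has rank $m$ if $m\leq4$, and rank at least $4-(m-4)\geq2$
otherwise. So the six lines $\C u_i$ are the only lines in $V$ with vanishing
square.

The ring therefore determines $L$, as the kernel of $\bigoplus\C u_i\to V$,
together with the kernels $\C(e_2-\tau_ie_1)$ of the six projections
$L\to\C u_i$. That is, it determines the set $\{0,1,2,3,4,a\}$ up to a
projective transformation. The cross-ratio of $(0,1,2,a)$ is an injective
function of $a$, so each ring occurs for only finitely many $a$. A factor
$\Sph^k$ with $k\geq3$ does not affect the argument. A factor $\Sph^2$ adds
exactly one line with vanishing square. This leaves $L$ unchanged, and the
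projection of $L$ to the new line is zero.
\end{proof}

Herrmann \cite{Herrmann} asks for the least dimension of homogeneous
counterexamples to Grove's question, and observes that it lies between 10 and
13. Our examples do not improve these bounds. For the curvature operator they
leave the following question.

\begin{question}
Does the conclusion of Theorem \ref{ThmANCO} hold for $n=15$, or for some
$n\leq13$?
\end{question}

\end{document}
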